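\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\title{{\sc On the spectral representation of smooth operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $L(s',s)$ be the Fr\'echet algebra of smooth operators. We give a short proof of Cia\'s's theorem on the spectral representation of its normal elements. The theorem is read off from a single estimate, which comes from applying H\"older's inequality to each column of the operator. Neither the property $(DN)$ nor any prior information on the decay of the eigenvalues is needed.
\end{abstract}

\section{Introduction}

The space $s$ of rapidly decreasing sequences is a common model for many spaces of smooth functions, among them the Schwartz space $\mathcal S(\R)$. Its noncommutative counterpart is the algebra $L(s',s)$ of smooth operators, whose elements may be viewed as rapidly decreasing matrices or as integral operators with kernels in $\mathcal S(\R^2)$. They are used in $K$-theory \cite{Phill} and, under the name of Schwartz operators, in quantum theory \cite{KKW}.

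A normal smooth operator is compact on $l_2$, so it has a spectral expansion $x=\sum_n\lambda_nP_n$. Cia\'s \cite[Th. 3.1]{Cias} proved that the projections $P_n$ are smooth, that the expansion converges absolutely in $L(s',s)$, and that $(|\lambda_n|^\theta\|P_n\|_q)_n$ is rapidly decreasing for every $\theta\in(0,1]$ and each of the norms $\|\cdot\|_q$ of $L(s',s)$. His proof has three main ingredients. The first is that the operator norm is a dominating norm on $L(s',s)$, in the sense of the property $(DN)$. This goes back to Piszczek \cite{Piszczek} and is proved in \cite{Cias} by means of polars and tensor products. The second is the rapid decay of the eigenvalues, which is quoted from an unpublished note of Doma\'nski. The third is the boundedness of $(\lambda_n^2P_n)_n$ in $L(s',s)$, which comes from the closed graph theorem. An interpolation lemma then combines the three.

We know of no different proof of the whole theorem, but closely related results have appeared since. Keyl, Kiukas and Werner \cite{KKW} treat square roots of positive Schwartz operators through a description of Schwartz operators by their ranges. Van Dijk, Neeb, Salmasian and Zellner \cite[Th. 2.4, Prop. 2.7]{DNSZ} extend this to representations of Lie groups, using an operator interpolation theorem. Chen, Signahl and Toft \cite[Sect. 5]{CST} obtain expansions of smoothing kernels and results on powers of positive operators, after first establishing factorization theorems and singular value estimates. Hern\'andez and Riedel \cite[Lemma 4.2]{HR} characterize quantum states with a Schwartz kernel by a joint condition on their eigenvectors.

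The aim of this note is to prove Cia\'s's theorem in full (Theorem \ref{th_spectral}) without any of the three ingredients above. They are all replaced by the inequality
\[\sum_n|\lambda_n|^\theta\|P_n\|_q\leq\sum_{j=1}^\infty j^{2q}\|xe_j\|_{l_2}^\theta\]
(Lemma \ref{lem_main}), where $(e_j)_j$ is the unit vector basis. The right-hand side is finite by the very definition of a smooth operator. The case $\theta=1$ gives the absolute convergence, the case $q=0$ gives the decay of the eigenvalues, and the remaining assertion follows by multiplying instances of the inequality together. We also get an explicit bound in the H\"older functional calculus (Corollary \ref{cor_holder}).

The two devices behind this inequality are classical. One is the H\"older--McCarthy inequality $\langle a^\gamma e,e\rangle\leq\langle ae,e\rangle^\gamma$, valid for a positive operator $a$, a unit vector $e$ and $\gamma\in(0,1]$ (see \cite{McC}). Summed over an orthonormal basis, it gives the familiar estimate of the Schatten $p$-norm, $0<p\leq2$, by the lengths of the columns. The other is that a positive matrix is controlled by its diagonal through the Cauchy--Schwarz inequality, an idea which is also central to \cite{HR}. Our contribution is the observation that the same summation, carried out with the weights $j^{2q}$, yields the entire theorem. Both devices are proved below in the form in which they are used.

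For general notions of functional analysis we refer to \cite{Conw} and \cite{MeV}.

\section{Preliminaries}

We follow the notation of \cite{Cias}. Thus $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, projections on $l_2$ are self-adjoint, and an operator is called finite or infinite dimensional according to the dimension of its range. For $\xi\in\C^\N$ and $q\in\N_0$ put
\[|\xi|_q:=\bigg(\sum_{j=1}^\infty j^{2q}|\xi_j|^2\bigg)^{1/2},\qquad
|\xi|'_q:=\bigg(\sum_{j=1}^\infty j^{-2q}|\xi_j|^2\bigg)^{1/2}.\]
In particular, $|\cdot|_0$ is the norm of $l_2$. The Fr\'echet space $s$ consists of those $\xi$ for which all $|\xi|_q$ are finite or, equivalently, $\sup_jj^p|\xi_j|<\infty$ for all $p\in\N_0$. Its dual $s'$ is the inductive limit of the Hilbert spaces $\{\xi:|\xi|_q'<\infty\}$.

A linear map $x\colon s'\to s$ is therefore continuous exactly when
\[\|x\|_q:=\sup\{|x\xi|_q:|\xi|'_q\leq1\}<\infty\quad\text{for all }q\in\N_0.\]
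These maps are the \emph{smooth operators}, and with the norms $\|\cdot\|_q$ they form the Fr\'echet space $L(s',s)$. As $l_2$ is dense in $s'$, we may identify a smooth operator with its restriction to $l_2$. Then $\|\cdot\|_0$ is the operator norm, and normality has its usual meaning.

Let $e_j$ be the $j$-th unit vector. Since $|e_j|_r'=j^{-r}$, the lengths of the columns of any $x\in L(s',s)$ decrease rapidly:
\begin{equation}\label{eq_columns}
|xe_j|_0\leq|xe_j|_r\leq\|x\|_r\,j^{-r}\qquad(j\in\N,\ r\in\N_0).
\end{equation}
In particular, $\sum_j|xe_j|_0^2<\infty$, so $x$ is a Hilbert--Schmidt operator and hence compact.

From spectral theory we need only the textbook theorem on compact normal operators (see e.g. \cite[Ch. II, Th. 7.6]{Conw}).

\begin{Prop}\label{prop_compact}
Let $x$ be a compact normal operator on $l_2$. Its distinct nonzero eigenvalues can be arranged in a finite or infinite sequence with $|\lambda_1|\geq|\lambda_2|\geq\ldots$. The projections $P_n$ onto $\ker(x-\lambda_n)$ are finite dimensional and pairwise orthogonal, and $x=\sum_n\lambda_nP_n$ in the operator norm.
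\end{Prop}

We call this series the \emph{spectral representation} of $x$. As in \cite{Cias}, eigenvalues of equal modulus may be listed in any order, and uniqueness is understood up to this choice.

\section{Spectral representation of normal smooth operators}

This section is devoted to the proof of the following result, \cite[Th. 3.1]{Cias}.

\begin{Th}\label{th_spectral}
Let $x\in L(s',s)$ be normal and infinite dimensional. Then $x$ can be written uniquely as a series $x=\sum_{n=1}^\infty\lambda_nP_n$, absolutely convergent in $L(s',s)$, in which the $\lambda_n$ are distinct nonzero numbers of nonincreasing modulus and the $P_n\in L(s',s)$ are nonzero, pairwise orthogonal, finite dimensional projections. Furthermore, $(\lambda_n)_{n\in\N}\in s$ and
\[(|\lambda_n|^\theta\|P_n\|_q)_{n\in\N}\in s\quad\text{for all }q\in\N_0\text{ and }\theta\in(0,1].\]
\end{Th}

We first estimate the norms of a projection by its columns.

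\begin{Lem}\label{lem_projection}
Let $P$ be a projection on $l_2$ such that
\[w_q(P):=\sum_{j=1}^\infty j^{2q}|Pe_j|_0^2<\infty\quad\text{for all }q\in\N_0.\]
Then $P\in L(s',s)$ and $\|P\|_q\leq w_q(P)$ for all $q\in\N_0$.
\end{Lem}

\begin{proof}
If $|\xi|'_q<\infty$, then $\sum_j|\xi_j|\,|Pe_j|_0\leq w_q(P)^{1/2}|\xi|_q'$ by the Cauchy--Schwarz inequality. Hence $P\xi:=\sum_j\xi_jPe_j$ extends $P$ to a linear map from $s'$ into the closed subspace $P(l_2)$, and
\[|P\xi|_0\leq w_q(P)^{1/2}|\xi|_q'.\]
Every $\eta\in P(l_2)$ satisfies $|\eta_j|=|\langle\eta,Pe_j\rangle|\leq|\eta|_0|Pe_j|_0$, and so
\[|\eta|_q\leq w_q(P)^{1/2}|\eta|_0\]
for all $q\in\N_0$. Taking $\eta=P\xi$ we get $P\xi\in s$ and $|P\xi|_q\leq w_q(P)|\xi|'_q$.
\end{proof}

\begin{Lem}\label{lem_main}
Let $x$ be a compact normal operator on $l_2$ with the spectral representation $\sum_n\lambda_nP_n$, and suppose that $(|xe_j|_0)_{j\in\N}\in s$. Then every $P_n$ belongs to $L(s',s)$, and for all $q\in\N_0$ and $\theta\in(0,1]$
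\begin{equation}\label{eq_main}
\sum_n|\lambda_n|^\theta\|P_n\|_q\leq C_{q,\theta}:=\sum_{j=1}^\infty j^{2q}|xe_j|_0^\theta<\infty.
\end{equation}
\end{Lem}

\begin{proof}
The constants $C_{q,\theta}$ are finite because $|xe_j|_0=O(j^{-r})$ for every $r$. Fix $j\in\N$. Since the $P_n$ are pairwise orthogonal,
\[\sum_n|\lambda_n|^2|P_ne_j|_0^2=|xe_j|_0^2\qquad\text{and}\qquad\sum_n|P_ne_j|_0^2\leq1.\]
H\"older's inequality with the exponents $2/\theta$ and $2/(2-\theta)$ therefore gives
\[\sum_n|\lambda_n|^\theta|P_ne_j|_0^2
=\sum_n\big(|\lambda_n|\,|P_ne_j|_0\big)^\theta\,|P_ne_j|_0^{2-\theta}\leq|xe_j|_0^\theta.\]
Multiply by $j^{2q}$ and sum over $j$. All terms are nonnegative, so the two sums may be interchanged, and we obtain
\[\sum_n|\lambda_n|^\theta w_q(P_n)\leq C_{q,\theta}.\]
As $\lambda_n\neq0$, each $w_q(P_n)$ is finite, and Lemma \ref{lem_projection} yields both assertions.
\end{proof}

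\begin{proof}[Proof of Theorem \ref{th_spectral}]
By (\ref{eq_columns}), $x$ is compact and $(|xe_j|_0)_{j\in\N}\in s$. Let $\sum_n\lambda_nP_n$ be its spectral representation from Proposition \ref{prop_compact}, which has infinitely many terms since $x$ is infinite dimensional. By Lemma \ref{lem_main} with $\theta=1$, the $P_n$ lie in $L(s',s)$ and the series converges absolutely in this Fr\'echet space. Its sum is $x$, because this is so in the norm $\|\cdot\|_0$.

Any series with the stated properties converges to $x$ in the operator norm. Its coefficients are thus precisely the nonzero eigenvalues of $x$, and its projections are those onto the corresponding eigenspaces. This proves uniqueness.

Finally, fix $p,q\in\N_0$ and $\theta\in(0,1]$, and put $\delta:=\theta/(p+1)$. Since $\|P_k\|_0=1$ and the $|\lambda_k|$ do not increase, (\ref{eq_main}) gives $n|\lambda_n|^\delta\leq\sum_{k=1}^n|\lambda_k|^\delta\leq C_{0,\delta}$. Using (\ref{eq_main}) once more, we get
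\begin{equation}\label{eq_decay}
n^p|\lambda_n|^\theta\|P_n\|_q=\big(n|\lambda_n|^\delta\big)^p\cdot|\lambda_n|^\delta\|P_n\|_q\leq C_{0,\delta}^{\,p}\,C_{q,\delta}
\end{equation}
for all $n\in\N$. Hence $(|\lambda_n|^\theta\|P_n\|_q)_{n\in\N}\in s$. For $q=0$ and $\theta=1$ this says that $(\lambda_n)_{n\in\N}\in s$.
\end{proof}

Inequality (\ref{eq_main}) is sharp for every $q$ and $\theta$. Indeed, if $P_n=\langle\cdot,e_n\rangle e_n$ for all $n$, then $\|P_n\|_q=n^{2q}$ and $|xe_n|_0=|\lambda_n|$, so the two sums coincide.

Smoothness of $x$ entered the proof only through the lengths of its columns. We can therefore add condition (ii) below to the criteria of \cite[Cor. 3.6]{Cias}. It is a variant of the known range conditions (cf. \cite{KKW} and \cite[Th. 2.4]{DNSZ}).

\begin{Cor}\label{cor_characterization}
For an infinite dimensional compact normal operator $x$ on $l_2$ with the spectral representation $\sum_{n=1}^\infty\lambda_nP_n$, each of the following conditions implies the others:
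\begin{enumerate}
\item[(i)] $x\in L(s',s)$;
\item[(ii)] $(|xe_j|_0)_{j\in\N}\in s$;
\item[(iii)] all $P_n$ are smooth and $(|\lambda_n|^\theta\|P_n\|_q)_{n\in\N}\in s$ for all $q\in\N_0$, $\theta\in(0,1]$;
\item[(iv)] all $P_n$ are smooth and $\sum_{n=1}^\infty|\lambda_n|\,\|P_n\|_q<\infty$ for all $q\in\N_0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Estimate (\ref{eq_columns}) gives (i)$\Rightarrow$(ii). Lemma \ref{lem_main} and its consequence (\ref{eq_decay}) give (ii)$\Rightarrow$(iii). The inclusion $s\subset l_1$ gives (iii)$\Rightarrow$(iv), and the completeness of $L(s',s)$ gives (iv)$\Rightarrow$(i).
\end{proof}

\section{H\"older functional calculus in $L(s',s)$}

Let $x=\sum_n\lambda_nP_n$ be a normal smooth operator, of finite or infinite dimension, and let $f\colon\sigma(x)\to\C$ satisfy $|f(t)|\leq M|t|^\theta$ near zero. Only finitely many points of the spectrum $\sigma(x)$ lie outside a given neighborhood of zero, so after enlarging $M$ the bound holds on all of $\sigma(x)$. Cia\'s \cite[Cor. 5.1]{Cias} showed that $f(x):=\sum_nf(\lambda_n)P_n$ is then smooth. Inequality (\ref{eq_main}) gives this together with an explicit estimate.

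\begin{Cor}\label{cor_holder}
Let $x\in L(s',s)$ be normal, let $\theta\in(0,1]$, and let $f\colon\sigma(x)\to\C$ satisfy $|f(t)|\leq M|t|^\theta$ for all $t\in\sigma(x)$. Then $f(x)\in L(s',s)$ and
\[\|f(x)\|_q\leq2M\|x\|_r^\theta\]
whenever $q,r\in\N_0$ and $r\theta\geq2q+2$.
\end{Cor}

\begin{proof}
By (\ref{eq_main}) and (\ref{eq_columns}),
\[\sum_n\|f(\lambda_n)P_n\|_q\leq MC_{q,\theta}\leq M\|x\|_r^\theta\sum_{j=1}^\infty j^{2q-r\theta}\leq2M\|x\|_r^\theta.\]
Thus the series defining $f(x)$ converges absolutely in $L(s',s)$, and its sum obeys the stated bound.
\end{proof}

\end{document}
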